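\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CP}{\mathcal P}
\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CR}{\mathcal R}
\newcommand{\II}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\co}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp regularity thresholds for equilibrium states of Lorenz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leplaideur and Pinheiro showed that a H\"older potential over a two-dimensional Lorenz map has at most one equilibrium state relative to the good measures. We determine the optimal regularity for this statement and for its global version. If the variations of the potential are $o(1/n)$, there is at most one relative equilibrium state. If they are $o(1/(n\log n))$, there is exactly one, it has positive entropy, and it is the only equilibrium state among all invariant measures. Both statements become false with $O$ in place of $o$. The second one follows from a doubly exponential lower bound for the pressure gap, which is uniform in the map and of optimal order.
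\end{abstract}

\noindent{\bf\small AMSC:} 37D35; 37D45; 37E05; 37B10.

\section{Introduction and statement of results}
\subsection{Background}

In \cite{LP}, Leplaideur and Pinheiro study the return map of the geometric Lorenz attractor. They call an ergodic measure \emph{good} if its typical points have local unstable manifolds. Their main result (Theorem D there) says that, for a H\"older potential, at most one good measure maximizes the free energy among good measures. They leave open whether this measure exists and whether it is a true equilibrium state.

These questions lead to the \emph{pressure gap}, the difference between the pressure and the largest average of the potential. For interval maps, uniqueness is known when a gap is assumed \cite{DKU,BS}, and the same holds for the Lorenz flow \cite{PYY}. The gap has been proved for H\"older potentials over continuous transitive piecewise monotone maps \cite{Buzzi} (H\"older in the coding) and over $\beta$-shifts and their factors \cite{CT,CC}; see also \cite{CLR}. For one-dimensional Lorenz maps, Bronzi and Oler \cite{BO} obtain uniqueness for a $C^0$-open and dense set of H\"older potentials. The preprint \cite{GO} claims uniqueness for summable variations, through a pressure inequality asserted for all continuous potentials\footnote{We do not rely on it. Its bound for the pressure of an auxiliary potential discards the cylinders on which that potential vanishes.}.

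\bigskip
Our aim is to find how much regularity these statements really need. On a subshift of finite type the critical decay of the variations is $1/n$ (compare \cite{Hof77,Berbee,Pavlov} and \cite{JLS}), and the gap of a H\"older potential closes at most exponentially fast at low temperature \cite{KQ}. Lorenz maps behave differently. Relative uniqueness still has the threshold $1/n$, but existence has the threshold $1/(n\log n)$, and the gap can close doubly exponentially fast.

\subsection{Settings}

A \emph{Lorenz map} is a map $F(x,y)=(f(x),g(x,y))$ of $[-1,1]^2$ as in \cite{LP}. The map $f$ has two increasing $C^{1+}$ branches separated by $c=0$, with
$$f(c^-)=1,\qquad f(c^+)=-1,\qquad -1<f(-1)<0<f(1)<1,\qquad f'\ge\sqrt2,$$
and $f'$ blows up at $c$ like $|x|^{\rho-1}$, $0<\rho<1$. The orbits of $\pm1$ are infinite and avoid $c$. The map $g$ has $|\partial_yg|\le\frac12$ and bounded $\partial_xg$, and the two halves of the square are sent onto two disjoint cusped triangles.

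Let $\II$ be the set of points whose $f$-orbit meets neither $c$ nor the orbits of $\pm1$. Its complement is countable and contains no periodic point. \emph{All intervals are understood to be intersected with $\II$.} We code the left half by $0$ and the right half by $1$. For a word $w$ of length $|w|$, let $[w]$ be the interval of points whose itinerary begins with $w$, and set
$$D(w):=f^{|w|}[w].$$
The word is \emph{admissible} if $[w]\ne\emptyset$. Let $(\Sigma,\sigma)$ be the two-sided subshift defined by the admissible words. Outside a set which is null for all invariant measures, the forward half of $\xi\in\Sigma$ is the itinerary of a point $x(\xi)\in\II$. Since $F$ contracts verticals, the coding identifies the invariant measures of $F$ with those of $\sigma$.

A \emph{potential} is a continuous function $A_0$ on $\Sigma$. We put
$$\var_n:=\sup\{|A_0(\xi)-A_0(\xi')|:\ \xi_i=\xi'_i\text{ for }|i|<n\},\qquad V_N:=\sum_{n=0}^{N-1}\var_n.$$
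Points of the attractor whose codes agree for $|i|<n$ are $O(2^{-n/2})$ apart. Hence a function with modulus of continuity $\omega$ on each half of the square is a potential with $\var_n\le\omega(O(2^{-n/2}))$ for $n\ge1$.

\begin{definition}[\cite{LP}]
An ergodic measure is good if, for almost every $\xi$, the interval $D(\xi):=\bigcap_nD(\xi_{-n}\cdots\xi_{-1})$ is a neighborhood of $x(\xi)$. Otherwise it is bad. A relative equilibrium state is a good measure which maximizes $h_\mu+\int A_0\,d\mu$ among good measures.
\end{definition}

The condition on $\xi$ is the past-stabilization property of \cite{LP}, which characterizes the points having a local unstable manifold.

\medskip\noindent
{\bf Theorem A. }{\it If $\liminf_N V_N/\log N<\frac12$, then $A_0$ has at most one relative equilibrium state.}

\medskip
Let $\CP(A_0)$ be the pressure and $\gap(A_0):=\CP(A_0)-\max_\mu\int A_0\,d\mu$. Every equilibrium state has entropy at least $\gap(A_0)$. The next result is the main one.

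\medskip\noindent
{\bf Theorem B. }{\it There is an absolute constant $C$ such that, for every Lorenz map, every potential and every $N\ge1$,}
$$\gap(A_0)\ge\exp\big(-e^{C(1+V_N)}\big)-\frac{2V_N}N.$$

\medskip\noindent
{\bf Corollary C. }{\it If $\liminf_NV_N/\log\log N<1/C$, then $A_0$ has exactly one equilibrium state among all invariant measures. It has positive entropy, it is good, and it is the only relative equilibrium state.}

\medskip
This applies at all temperatures when $\var_n=o(1/(n\log n))$. It covers H\"older functions, Dini functions, and all functions with modulus $o\big(1/(|\log r|\log|\log r|)\big)$ on each half of the square. Up to the values of the constants, none of the three statements can be improved.

\medskip\noindent
{\bf Theorem D. }{\it
\begin{enumerate}
\item Every Lorenz map has a potential with $\var_n=O(1/n)$ and two relative equilibrium states. It can be chosen continuous on the square, with modulus $O(1/|\log r|)$.
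\item There is a Lorenz map which has
\begin{enumerate}
\item a locally constant potential $A_0$ with $\gap(tA_0)\le\exp(-e^{t/2})$ for all large $t$;
\item a potential with $\var_n=O(1/(n\log n))$ which has no relative equilibrium state, and whose ergodic equilibrium states are all bad and of zero entropy.
\end{enumerate}
\end{enumerate}}

\begin{remark}
In part 2 regularity is measured in the coding, and the potentials need not be continuous on the square. Two questions are not settled here: whether Corollary C extends to functions on the square with modulus $o(1/|\log r|)$, and whether a bad equilibrium state can coexist with another one when $\var_n=o(1/n)$. $\blacksquare$
\end{remark}

\subsection{Plan of the paper}

Theorem A is proved in Section \ref{sec-A}. The proof adapts the concatenation argument of Bowen \cite{Bowen}, which Pavlov \cite{Pavlov} extended to unbounded distortion.

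Section \ref{sec-graph} describes the graph of cutting words. It is a contracted form of Hofbauer's Markov diagram \cite{Hof80,HR}.

In Section \ref{sec-B} a conformal measure turns this graph into a Markov chain. Because $f$ cannot be renormalized, no cycle of the chain is almost deterministic. We deduce that the Jacobian of the measure is large along every long orbit segment, which gives Theorem B and Corollary C.

The examples of Theorem D are built in Section \ref{sec-D}.

\section{Proof of Theorem A}\label{sec-A}
\subsection{Loops}

A \emph{side interval} is an interval with $c$ as an endpoint. Since $f'$ blows up at $c$, there is $\theta>2$ such that
\begin{equation}\label{eq-exp}
|f^{|w|}J|\ge\theta|J|\quad\text{for every side interval $J\subset[w]$ with $|w|\ge2$.}
\end{equation}
A word $w$ \emph{links} $s$ to $s'$ if $[ws']\subset[s]$ and $f^{|w|}[ws']=[s']$. Links can be concatenated. A \emph{loop} at $s$ links $s$ to itself.

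Any two admissible words can be linked, by the argument of Williams \cite{Williams}. Iterate $[s]$ until it is cut by $c$, keep the longer part, and repeat. By \eqref{eq-exp}, some side interval so obtained is cut after one iterate. Its image then contains $[0]$ or $[1]$. Finally $f[0]\supset[1]$ and $f[1]\supset[0]$.

Add a constant to $A_0$ so that the supremum of the free energy over good measures is $0$. Let $\Phi(w)$ be the supremum of the Birkhoff sum $S_{|w|}A_0$ over the cylinder of $w$ in $\Sigma$. This sum oscillates by at most $2V_{|w|}$ on the cylinder. Concatenate independent loops at $s$ of length $n$, chosen with probabilities proportional to $e^{\Phi}$, and average over $n$ shifts. The resulting measure is ergodic and good. Therefore
\begin{equation}\label{eq-loops}
\sum_{w\text{ loop at }s,\ |w|=n}e^{\Phi(w)}\le e^{2V_n}.
\end{equation}

\begin{lemma}\label{lem-typical}
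Let $\mu$ be a relative equilibrium state, $u$ a word and $\delta>0$. There are $s$ and $L$ with the following property. Let $\CG_N$ be the set of loops at $s$, of length in $[N/2,N]$, all of whose prefixes and suffixes of length at least $L$ contain $u$ with frequency within $\delta$ of $\mu[u]$. Then $\sum_{\CG_N}e^{\Phi}\ge N^{1-\delta}$ for all large $N$ such that $V_N\le\log N$.
\end{lemma}

\begin{proof}
As $\mu$ is good, $E:=\{\xi:x(\xi)\in[s]\subset D(\xi)\}$ has positive measure for some $s$. Put $\tau=1/\mu(E)$, and let $\mathbb P$ and $\E$ refer to $\mu$ conditioned on $E$. For $\xi\in E$ we have $\sigma^j\xi\in E$ exactly when $\xi_0\cdots\xi_{j-1}$ is a loop and is followed by $s$. So the word $w_k$ read up to the $k$-th return is a loop, and it determines $k$ and the earlier returns. The partition by $w_1$ has finite entropy and generates for the induced map. Abramov's formula gives $H(w_k)\ge k\tau h_\mu$. Also $\E\Phi(w_k)\ge k\tau\int A_0\,d\mu$. Hence
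$$\E\big[\Phi(w_k)-\log\mathbb P(w_k)\big]\ge0.$$

Take $k$ with $0.6N\le k\tau\le0.9N$. Let $B$ be the event $w_k\notin\CG_N$, let $p=\mathbb P(B)$, and let $Z_k$ be the sum of $e^\Phi$ over the values of $w_k$ in $\CG_N$. By \eqref{eq-loops}, the sum of $e^{\Phi(w)-2V_{|w|}}|w|^{-2}$ over all loops is at most $2$. Jensen's inequality on $B$ and on its complement yields
$$0\le(1-p)\log\frac{Z_k}{1-p}+p\log\frac2p+\E\big[(2V_{|w_k|}+2\log|w_k|)1_B\big].$$
The last term is at most $4\log N\cdot\E[(1+|w_k|/N)1_B]$. Apply the ergodic theorem forwards from time $0$, backwards from the $k$-th return, and in $L^1$ to the return times. It shows that this expectation is as small as we wish, uniformly in $k$, when $L$ and then $N$ are large. Thus $Z_k\ge N^{-\delta/2}/20$, and we sum over $k$.
\end{proof}

\subsection{End of the proof}

Suppose that $\mu_1\ne\mu_2$ are relative equilibrium states. Choose $u$ and $\delta$ such that $|\mu_1[u]-\mu_2[u]|>2\delta$ and $V_N\le(\frac12-\delta)\log N$ for infinitely many $N$. Lemma \ref{lem-typical} gives $s_i$ and $\CG^i_N$, with a common $L$. Fix links from $s_1$ to $s_2$ and back. Concatenate $2j$ words taken alternately from $\CG_N^1$ and $\CG^2_N$, each followed by the appropriate link. The result is a loop at $s_1$.

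Suppose we know this loop and the position where one of the $2j$ words begins. Let $t<t'$ be two possible positions for its end, so that $t'-t\le N/2$. After removing the link, the part between $t$ and $t'$ is a suffix of a word of one family and a prefix of a word of the other. It is therefore shorter than $L$. So each loop is obtained at most $K^{2j}$ times, with $K$ independent of $N$ and $j$.

It follows that the sum of $e^\Phi$ over these loops is at least $(N^{1-\delta}e^{-2V_N}/K')^{2j}$, with $K'$ also independent of $N$ and $j$. This exceeds $4^j$ for a suitable fixed $N$. The loops have length $O(j)$ and $V_n=o(n)$, so \eqref{eq-loops} bounds the same sum by $e^{o(j)}$. This contradiction proves Theorem A.

\section{Cutting words and their graph}\label{sec-graph}
\subsection{Cutting words}

Let $a=011\cdots$ and $b=100\cdots$ be the itineraries of $c^-$ and $c^+$.

\begin{definition}
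A cutting word is a nonempty prefix $W$ of $a$ or $b$ such that $D(W)$ has points on both sides of $c$. We denote by $I(W)$ the part of $D(W)$ on the side opposite to $[W]$.
\end{definition}

Both $[W]$ and $I(W)$ are side intervals. The words $0$ and $1$ are cutting words, called the \emph{roots}, with $I(0)=[1]$ and $I(1)=[0]$. The \emph{side} of $W$ is its first letter. On each side we write $U<W$ if $U$ is shorter than $W$. The next cutting word on the same side is $W^+$, and the previous one is $W^-$.

\begin{lemma}\label{lem-structure}
Every cutting word has a successor. If $W$ is not a root, then $W=W^-W'$, where $W'$ is a cutting word of the other side, and
$$[(W')^+]\subsetneq I(W^-)\subset[W'],\qquad f^{|W'|}I(W^-)=D(W)=I(W)\sqcup I(W').$$
Moreover $f^{|W^-|}$ maps $[W]$ onto $I(W^-)$, and $[W]\setminus[W^+]$ onto $[(W')^+]$.
\end{lemma}

\begin{proof}
Given a cutting word $U$, let $B$ be the longest word with $I(U)\subset[B]$. It exists by expansion, and it is a prefix of $a$ or $b$. The first image of $I(U)$ to be cut by $c$ is $f^{|B|}I(U)=D(UB)\subset D(B)$. So $B$ is a cutting word, $U^+=UB$, and $f^{|U|}[U^+]=I(U)$. The intervals $D(UB)$ and $D(B)$ share the endpoint which is the image of $c$ along $B$. Hence $I(B)$ is one of the two parts of $D(UB)$, and its preimage in $I(U)$ is $[B^+]$.
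\end{proof}

We write $U^*:=(U^+)'$, so that $U^+=UU^*$. Side intervals on the same side are nested, and $I(U_1)\subset I(U_2)$ implies $U_1^*\ge U_2^*$.

\begin{lemma}\label{lem-trap}
Let $J_0\subset[w_0]$ and $J_1\subset[w_1]$ be a left and a right side interval, with $w_0,w_1$ nonempty. If $f^{|w_i|}J_i\subset J_0\cup J_1$ for $i=0,1$, then $J_0=[0]$ and $J_1=[1]$.
\end{lemma}

\begin{proof}
Let $J_i$ be the longer one. By \eqref{eq-exp}, $|w_i|=1$. Then $f(J_i)$ reaches $\pm1$, so $J_{1-i}=[1-i]$. This forces $|w_{1-i}|=1$, and in turn $J_i=[i]$.
\end{proof}

We call $W$ \emph{closing} if it is not a root and $I(W')\supsetneq[W]$. By Lemma \ref{lem-structure} this inclusion is equivalent to $(W')^*<W$. Lemma \ref{lem-trap}, applied to $[W]\subset[W^-]$ and $I(W^-)\subset[W']$, gives the following.
\begin{equation}\label{eq-dich}
\text{If $W$ is neither a root nor closing, then }I(W^-)\subsetneq I(W).
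\end{equation}

\subsection{The graph}

The vertices are the cutting words. For each $W$ other than a root there are two edges, both labelled $W'$:
$$\text{the \emph{stay} at $W$: }\ W^-\to W,\qquad\qquad\text{the \emph{jump} at $W$: }\ W^-\to W'.$$
By Lemma \ref{lem-structure}, each $x\in I(U)$ follows an infinite path from $U$, whose labels spell its itinerary. The points following a given path from $U$ to $U_1$, with label $w$, form an interval which $f^{|w|}$ maps onto $I(U_1)$. If $W$ is closing and $T=(W')^*$, then $W$ is the label of the closed path
\begin{equation}\label{eq-closing}
W'\to T\to T^+\to\cdots\to W^-\to W'.
\end{equation}

\begin{lemma}\label{lem-pieces}
Let $x\in\II$ have itinerary $\xi_0\xi_1\cdots$, and follow its path from the root $\iota$ such that $x\in I(\iota)$. For every $n$,
$$\iota\,\xi_0\cdots\xi_{n-1}=U_1\cdots U_t\,r.$$
Here $U_t$ is the last vertex reached by time $n$, and $U_1,\dots,U_{t-1}$ are the vertices from which the earlier jumps leave. The word $r$ is a prefix of $a$ or $b$, and it is a product of distinct cutting words.
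\end{lemma}

We call $U_1,\dots,U_t$ the \emph{pieces}.

\begin{proof}
The labels of a jump and of the stays following it spell the vertex reached. This gives the formula, with $r$ a proper prefix of $U_t^*$. If $r$ is nonempty, remove from it its longest cutting prefix $X_1$. What remains is a proper prefix of $X_1^*$, from which we remove $X_2$, and so on. As $|X_{i+1}^+|\le|X_i^*|<|X_i^+|$, the $X_i$ are distinct.
\end{proof}

\section{Proofs of Theorem B and Corollary C}\label{sec-B}

Let $\phi$ be a locally constant function on $\{0,1\}^{\mathbb N}$, and let $v_n$ be its largest oscillation on a cylinder of length $n$. Put $V:=1+\sum_{n\ge0}v_n$. We write $x\preceq y$ if $x\le e^{KV}y$ for an absolute constant $K$. Most of the section is devoted to the following statement.

\begin{proposition}\label{prop-main}
We have $\gap(\phi)\ge1/L$ for some $L$ with $\log L\preceq1$.
\end{proposition}

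\subsection{A conformal measure}

We view $\phi$ as a function on $\II$. The operator $\mathcal L\psi(x)=\sum_{f(x')=x}e^{\phi(x')}\psi(x')$ acts on $\ell^\infty(\II)$, and $e^{\inf\phi}\le\mathcal L1\le2e^{\sup\phi}$. By the Schauder--Tychonoff theorem there is a finitely additive probability $m$ on $\II$ with $m\circ\mathcal L=\lambda m$. Finite additivity is all we shall use. From $\lambda^n=m(\mathcal L^n1)$ we get $\log\lambda\le\CP(\phi)$.

Set $\kappa:=\log\lambda-\phi$, so that $|\kappa|\le V$. For a word $w$ and a sequence $z$ put $\kappa(w|z):=S_{|w|}\kappa(wz)$. The \emph{cost} of $w$ is $\co w:=\kappa(w|w^\infty)$. Then
\begin{equation}\label{eq-add}
|\kappa(w|z)-\co w|\le V,\qquad|\co{xy}-\co x-\co y|\le2V,\qquad\co{w^k}=k\co w.
\end{equation}
If $x$ and $y$ have a common suffix of length $s$, then moreover
\begin{equation}\label{eq-suffix}
|\co{xy}-\co x-\co y|\le4\sum_{s<n\le|xy|}v_n.
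\end{equation}
To see this, compare the last $s$ terms of $x$ in $\co{xy}$ with the last $s$ terms of $\co y$, and the other terms of $x$ with the same terms of $\co x$. Treat $y$ symmetrically.

For an interval $J\subset[w]$, conformality says that $m(f^{|w|}J)=e^{t}m(J)$, with $t$ between the extreme values of $S_{|w|}\kappa$ on $J$. In particular $|t-\co w|\le V$, and $f^{|w|}$ changes ratios of measures within $[w]$ by a factor at most $e^V$. Since any two words are linked, all intervals have positive measure. From $f[01]=[1]$ and $f[10]=[0]$ we get
$$m[0],\,m[1]\ge e^{-2V},\qquad m[01],\,m[10]\ge e^{-3V}.$$

Put $q_W:=m[W^+]/m[W]$ and $p_W:=1-q_W$. We give the stay at $W$ the probability $q_W$ and the jump at $W$ the probability $p_W$. By Lemma \ref{lem-structure}, each of the following relations holds up to a factor $e^{\pm V}$:
\begin{equation}\label{eq-pq}
\begin{gathered}
p_W\approx\frac{m[(W')^+]}{m(I(W^-))},\qquad p_W\approx\frac{m(I(W'))}{m(D(W))},\\
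q_W\approx\frac{m(I(W))}{m(D(W))},\qquad\frac{p_W}{q_W}\approx\frac{m(I(W'))}{m(I(W))}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-lower}
Every cutting word has $\co W\ge-3V$. If $W$ is not closing, then $q_W\ge e^{-6V}$.
\end{lemma}

\begin{proof}
Let $U\le W$ be the first cutting word with $I(U)\subset I(W)$. By \eqref{eq-dich} it is a root or it is closing, and in the second case $D(U)\supset[U]$. Either way $\co U\ge-V$. As $m(I(W))/m[W^+]\ge m(I(U))/m[U^+]$, we get $\co W\ge\co U-2V$.

A root has $q_W\ge e^{-3V}$. For any other non-closing $W$, \eqref{eq-dich} and the first part give
$$m(I(W))\ge m(I(W^-))\ge e^{-4V}m[W]\ge e^{-4V}m(I(W')),$$
and we apply \eqref{eq-pq}.
\end{proof}

The \emph{weight} $\Omega$ of a path is minus the logarithm of the product of its probabilities. The \emph{gain} of a path from $U$ to $U_1$ is $\Omega+\log\big(m(I(U_1))/m(I(U))\big)$. It is additive, and it equals $\Omega$ on closed paths. By \eqref{eq-pq} and Lemma \ref{lem-lower},
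\begin{equation}\label{eq-gain}
\text{every edge has gain at least }-5V.
\end{equation}

\begin{lemma}\label{lem-root}
We have $\max(q_{01},q_{10})\ge e^{-11V}$.
\end{lemma}

\begin{proof}
Put $J_0=I(10)=(f(-1),c)$ and $J_1=I(01)=(c,f(1))$. As $f^2[011]=J_1$ and $f^2[100]=J_0$, it is enough to show that some $J_i$ has measure at least $e^{-9V}$. This is clear unless $J_0\subset[01]$ and $J_1\subset[10]$, which we now assume. Then $[011]=[0110]$ has length at most $2^{-3/2}<\sqrt2-1\le|J_0|$. So $[011]\subset J_0$, and likewise $[100]\subset J_1$. Hence
$$m[100]\ge e^{-2V}m[011]\ge e^{-4V}m(J_1)\ge e^{-5V}m[11].$$
By symmetry assume $|J_1|\ge|J_0|$. Then $f^2J_1\supset J_1$ by \eqref{eq-exp}, so $J_1$ contains the disjoint intervals $[(10)^k100]$, $k\ge0$. Now $f^{2k}$ maps $[(10)^k1]$ onto $[1]=[11]\sqcup[100]\sqcup[101]$. Thus $m[(10)^k11]\le e^{6V}m[(10)^k100]$, and $m[(10)^k1]\to0$. Summing over $k$ gives $m[1]\le(1+e^{6V})m(J_1)$.
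\end{proof}

\subsection{Closed paths}

Put $\eta:=e^{-20V}$ and $\eps:=e^{-22V}$. An edge is \emph{sure} if its probability is at least $1-\eta$.

\begin{lemma}\label{lem-sure}
\begin{enumerate}
\item If the jump at $W$ is sure, then $W$ is closing and $m(I(W))\le e^{-18V}m(I(W'))$.
\item If the stay at $W$ is sure, then $W'$ is closing and $W^*\le W'$. If moreover $W^*=W'$, the jump at $W^+$ is not sure.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from Lemma \ref{lem-lower} and \eqref{eq-pq}. In the second, $q_{W'}\le m[(W')^+]/m(I(W^-))\le e^V\eta$, so $W'$ is closing. Also
$$m[(W')^+]\le e^{4V}m(I(W'))\le e^{-14V}m(I(W)).$$
Hence $I(W)\not\subset[(W')^+]$, that is, $W^*\le W'$. In case of equality, $p_{W^+}\le e^{-13V}$.
\end{proof}

\begin{lemma}\label{lem-cycle}
Every closed path contains an edge which is not sure. If it contains $r$ such edges, its label has cost at least $r\eps$.
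\end{lemma}

\begin{proof}
Suppose all the edges are sure. The path visits both sides. Let $J_0$ and $J_1$ be the largest left and right intervals of the form $I(U)$ along it, and take a vertex $U$ with $I(U)=J_i$. All the edges leaving the side of $U$, or running along it, have label at least $U^*$. If the edge from $U$ were a stay, Lemma \ref{lem-sure} would force all later edges to be stays labelled $U^*$. So it is a jump, and $I(U^*)\subset J_{1-i}$.

By \eqref{eq-gain}, $m(J_{1-i})\ge e^{-6V}m(J_i)$, and this holds for both values of $i$. Lemma \ref{lem-sure} then gives $m(I(U^+))\le e^{-12V}m(J_i)$, so $I(U^+)\subset J_i$. Thus $f^{|U^*|}J_i\subset J_0\cup J_1$, and $J_i=[i]$ by Lemma \ref{lem-trap}. The two jumps therefore land on the roots. The roots have the largest intervals, so they too are left by sure jumps. This contradicts Lemma \ref{lem-root}.

Now consider the interval of points which follow a closed path $k$ times. Each edge which is not sure discards a proportion at least $e^{-2V}\eta=\eps$ of the points that have reached it. So the label $w$ satisfies $k\co w+V\ge kr\eps$, and we let $k\to\infty$.
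\end{proof}

By \eqref{eq-closing}, closing words have cost at least $\eps$.

\begin{lemma}\label{lem-power}
If $B$ is a cutting word and $B^M$ is admissible for some $M\ge e^{9V}$, then $\co B\ge\eps$. For every $W$ other than a root, $\max(\co W,\co{W'})\ge\eps$.
\end{lemma}

\begin{proof}
For $k\le M-2$ the interval $D(B^k)$ meets $[BB]\subset[B]\setminus[B^+]$. By induction on $k$ it has points on both sides of $c$, and so it contains $[B^+]$. The intervals $[B^kB^+]$ are disjoint subsets of $[B]$, whence $q_Be^{-V}\sum_{k\le M-2}e^{-k\co B}\le1$. If $\co B<\eps$, then $B$ is not closing, so $q_B\ge e^{-6V}$. The sum is then at least $(e^{9V}-2)/2>e^{7V}$, a contradiction.

If $W$ is not closing, \eqref{eq-dich} shows that all powers of $W'$ are admissible.
\end{proof}

\begin{proposition}\label{prop-cycle}
A closed path with $k$ edges and weight $\Omega$ satisfies $k\preceq\Omega$.
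\end{proposition}

\begin{proof}
\emph{Step 1: a run of $t$ sure stays has gain at least $t\eps-4V$.} By Lemma \ref{lem-sure} its labels are closing and non-increasing. A run of $j$ stays labelled $B$, from $U$ to $UB^j$, has gain
$$\log\frac{m(I(UB^j))}{m[(UB^j)^+]}-\log\frac{m(I(U))}{m[U^+]}\ge\co{UB^j}-\co U-2V\ge j\eps-4V.$$
Suppose that the stays at $W$ and $W^+$ are sure and that $W^*<W'$. Then
$$m(I(W))\ge e^{19V}m[(W^*)^+]\ge e^{19V}m[W']\ge e^{19V}m(I(W^-)).$$
So the last edge before a change of label gains at least $19V$, which pays for the loss $4V+\eps$ attached to its label.

\emph{Step 2: a path of sure edges with $t$ jumps has gain at least $10Vt-70V$.} For $t\le3$ use Step 1 and \eqref{eq-gain}. Otherwise let the jumps be at $W_1,\dots,W_t$. Since $W_i$ is closing and labels do not increase after a sure stay, $W_{i+1}'\le(W_i')^*<W_i$. The stays which start from $W'_{i+1}$ cannot include the stay at $W_i$, so $W_{i+2}\le W_i$. Equality is excluded by Lemma \ref{lem-cycle}. Hence $m[W_i]\le m[W_{i+2}^+]\le\eta\,m[W_{i+2}]$.

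The stays at the words strictly between $W_1'$ and $W_2$ are sure, so $W_4\le W_1'$ and $I(W_1^-)\subset[W_4]$. Let $t'$ be the largest even number not exceeding $t$. We obtain
$$m(I(W'_{t'}))\ge m[W_{t'}]\ge\eta^{-(t'-4)/2}\,m(I(W_1^-)).$$
The part from the first to the $t'$-th jump thus gains at least $10V(t-5)$. The rest gains at least $-17V$.

\emph{Step 3.} Let the closed path have $j$ sure jumps, $s$ sure stays and $r\ge1$ other edges. Then
$$\Omega\ge\eta r,\qquad\Omega\ge10Vj-75Vr,\qquad\Omega\ge\eps s-9V(j+r).$$
These inequalities bound $r$, $j$ and $s$ in turn.
\end{proof}

\subsection{Cutting words of small cost are short}

Put $\|W\|:=\co W+4V\ge V$. By \eqref{eq-add} and Lemma \ref{lem-lower},
\begin{equation}\label{eq-parts}
\|W^-\|,\ \|W'\|\le\|W\|+5V.
\end{equation}
We write $(U,W]$ for the set of cutting words $X$ with $U<X\le W$, and similarly for other intervals. The next two lemmas show that, if $W$ has small cost, then $W^-$ and $W'$ have a long common suffix. This will allow us to use \eqref{eq-suffix}.

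\begin{lemma}\label{lem-block}
If $W$ is not a root, then
$$\#\{U\le W:\ |U|>|W'|\}\preceq\|W\|\qquad\text{and}\qquad\log\frac{|W|}{|W'|}\preceq\|W\|^2.$$
\end{lemma}

\begin{proof}
Put $B=W'$ and $T=B^*$. If $T<W$, the path \eqref{eq-closing} has probability
$$p_{B^+}\frac{m[W]}{m[T^+]}\,p_W\ge e^{-V}\frac{m([W]\setminus[W^+])}{m(I(B))}\ge e^{-\|W\|}.$$
By Proposition \ref{prop-cycle},
\begin{equation}\label{eq-BB}
\#\big((W')^*,W\big]\preceq\|W\|.
\end{equation}
This is trivially true if $T\ge W$. So $W_1:=\min(W,T)$ has $\|W_1\|\preceq\|W\|$, by \eqref{eq-parts}.

Every $U\le W_1$ other than a root has $|U'|<|T|<|B^+|$, hence $U'\le B$. Write $W_1=W_2B^M$, where $W_2$ is a root or $W_2'<B$. Since $M\co B\le\co{W_1}+5V$, Lemma \ref{lem-power} gives $M\preceq\|W\|$, and so $\|W_2\|\preceq\|W\|$. If $W_2$ is not a root, then $|(W_2')^*|<|(W_2')^+|\le|B|$. Applying \eqref{eq-BB} to $W_2$ completes the first estimate.

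Let $U$ be one of the words just counted. By \eqref{eq-parts}, $\|U'\|\preceq\|W\|$. Suppose $|U'|>|U^-|$. Every $X\le U'$ other than a root has $|X'|<|U|$, hence $|X'|\le|U^-|$. So at least $|U'|/|U^-|-1$ such words $X$ are longer than $U^-$, and therefore longer than $U''$. The first estimate for $U'$ gives $|U|/|U^-|\preceq\|W\|$. This also holds if $|U'|\le|U^-|$. We multiply over $U$.
\end{proof}

\begin{lemma}\label{lem-chains}
If $W$ is not a root, then $W^-$ and $W'$ have a common suffix of some length $s\ge0$ with $\log\big(|W|/\max(s,1)\big)\preceq\|W\|^3$.
\end{lemma}

\begin{proof}
Put $A=W^-$ and $B=W'$. If $B$ is a root, or $A'=B$, or $B'=A$, apply Lemma \ref{lem-block} to $W$, and in the last case also to $B$. Otherwise $B'<A$. Let $(X_1,X_2)$ be $(A,B)$ if $A'<B$, and $(W,A')$ if $A'>B$. In both cases
$$X_1'<X_2,\qquad X_2'<X_1,\qquad\|X_i\|\le\|W\|+10V.$$

The \emph{chain} of $X$ is the sequence of suffixes $X,X',X'',\dots$, which ends at a root. If the chains of $X_1$ and $X_2$ are disjoint, we stop them at the two roots. Otherwise let $Z$ be their first common term, which is a suffix of both $A$ and $B$. The terms preceding $Z$ in the two chains are different and lie on the same side. We stop one chain at the shorter of these terms, and the other chain at $Z$. In both cases the two stopping words lie on opposite sides. Call $Z_i$ the one on the side of $X_i$. Let $\CJ$ be the set of terms of the two chains which precede their stopping words. These terms are all different, and
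$$\CJ\subset\CR:=(Z_1,X_1]\cup(Z_2,X_2].$$

Select the jump at each $U\in\CJ$ and the stay at each $U\in\CR\setminus\CJ$. The map $U\mapsto U'$ is a bijection from $\CJ$ onto $(\CJ\cup\{Z_1,Z_2\})\setminus\{X_1,X_2\}$. So every vertex of $[Z_1,X_1)\cup[Z_2,X_2)$ is the source of exactly one selected edge and the target of exactly one. The selected edges therefore form closed paths. Their total weight is
$$\Omega=\sum_{U\in\CR}\log\frac1{q_U}+\sum_{U\in\CJ}\log\frac{q_U}{p_U}
=\log\frac{m[Z_1^+]\,m[Z_2^+]}{m[X_1^+]\,m[X_2^+]}+\sum_{U\in\CJ}\log\frac{q_U}{p_U}.$$
Fix any sequence $z$. Since $f^{|U^-|}$ maps $[U]\setminus[U^+]$ onto $[(U')^+]$,
$$\log\frac{q_U}{p_U}\le\log\frac{m[U^+]}{m[(U')^+]}+\kappa(U|z)-\kappa(U'|z)+\sum_{|U'|<n\le|U|}v_n.$$
This telescopes along each chain, and the errors add up to at most $V$ per chain. Hence
$$\Omega\le\kappa(X_1|z)+\kappa(X_2|z)-\kappa(Z_1|z)-\kappa(Z_2|z)+2V\preceq\|W\|.$$

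By Proposition \ref{prop-cycle}, $\#\CR\preceq\|W\|$. So the chain of $W$ reaches $Z$, or a root in the disjoint case, in $\preceq\|W\|$ steps. By \eqref{eq-parts} all its terms $U$ up to that point have $\|U\|\preceq\|W\|$. We apply Lemma \ref{lem-block} to each step.
\end{proof}

\begin{proposition}\label{prop-short}
Let $H\ge4V$. Every cutting word with $\co W\le H$ satisfies $\log|W|\preceq H^4$.
\end{proposition}

\begin{proof}
Call these words \emph{cheap}. Lemma \ref{lem-chains} provides $R\ge2$, with $\log R\preceq H^3$, such that for cheap $W$ with $|W|>R$ the words $W^-$ and $W'$ share a suffix of length at least $|W|/R$. Put $t=\lceil4H/\eps\rceil$. For some integer $0\le i\le8V/\eps$, the numbers $n=R^{(2t+1)i}$ and $n^*=R^{2t+1}n$ satisfy $\sum_{n<j\le n^*}v_j\le\eps/8$. By \eqref{eq-suffix}, for cheap $W$ with $Rn<|W|\le n^*$,
\begin{equation}\label{eq-descent}
\co{W'}\ge\eps\quad\Longrightarrow\quad\co{W^-}\le\co W-\eps/2.
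\end{equation}
Costs of cheap words lie in $[-3V,H]$. So \eqref{eq-descent} cannot apply $t$ times in succession to $W,W^-,W^{--},\dots$.

Suppose $R^tn<|W|\le n^*$ and $\co W<\eps$. By Lemma \ref{lem-power}, \eqref{eq-descent} would apply $t$ times. Hence all cutting words with length in $(R^tn,n^*]$ have cost at least $\eps$. It follows that \eqref{eq-descent} would apply $t$ times to any cheap word with length in $(R^{2t}n,n^*]$. So there is no such word.

Finally, let $W$ be a shortest cheap word with $|W|>n^*$. By \eqref{eq-add}, one of $W^-$ and $W'$ is cheap. Its length exceeds $n^*/R=R^{2t}n$, which is impossible. So cheap words have length at most $n^*$, and $\log n^*\preceq H^4$.
\end{proof}

\subsection{End of the proofs}

\begin{lemma}\label{lem-mane}
There is $M\ge0$ with $M\preceq1$ such that $S_n\kappa\ge-M$ on $\II$ for all $n$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of cutting words of cost at most $4V$. For $W\in\mathcal S$, the number of $U\le W$ with $|U|>|W|/2$ is $\preceq1$. Indeed, it is $1$ unless $|W'|\le|W|/2$, and then Lemma \ref{lem-block} applies. With Proposition \ref{prop-short} this gives $\#\mathcal S\preceq1$.

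Read the pieces of Lemma \ref{lem-pieces} from left to right. On meeting $U_i\in\mathcal S$, take the last $j$ with $U_j=U_i$, group $U_{i+1}\cdots U_j$ together, and resume at $U_{j+1}$. The group is empty or is the label of a closed path, so it contributes at least $-V$ to the Birkhoff sum. The piece $U_i$ contributes at least $-4V$. This happens at most $\#\mathcal S$ times. The factors of $r$ are distinct, and cutting words outside $\mathcal S$ contribute positively. Hence $M=V+9V\#\mathcal S$ works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Put $H=2M+4V$. By Proposition \ref{prop-short} there is an integer $N_1$, with $\log N_1\preceq1$, such that cutting words of length at least $N_1$ have cost at least $H$.

The prefix of length $3N_1$ of $a$, or of $b$, contains such a word. Indeed, let $W$ be the first cutting word on that side with $|W|\ge N_1$. If $|W|>3N_1$, then $|W'|>2N_1$, and consecutive cutting words up to $W'$ differ in length by at most $|W^-|<N_1$. One of them has length in $[N_1,2N_1)$, and it occurs right after $W^-$.

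Put $L=\lceil100N_1^2H/\eps\rceil$ and apply Lemma \ref{lem-pieces} with $n=L$. If a piece or $r$ has length at least $3N_1$, we find a subword of cost at least $H$. Otherwise there are at least $L/(3N_1)-1$ pieces, taking at most $6N_1$ values. One value is then repeated more than $1+H/\eps$ times, and Lemma \ref{lem-cycle} again gives a subword of cost at least $H$. Apply Lemma \ref{lem-mane} before and after this subword. We get $S_L\kappa\ge H-2V-2M\ge1$ on $\II$. Thus $\int\phi\,d\mu\le\log\lambda-1/L\le\CP(\phi)-1/L$ for every invariant $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $2^K\le N<2^{K+1}$. Let $B_k(\xi)$ be the infimum of $A_0$ over the sequences which agree with $\xi$ for $|i|<2^k$, and $B_{-1}=\inf A_0$. Then $0\le A_0-B_K\le\var_{2^K}\le2V_N/N$. The difference $B_k-B_{k-1}$ depends on fewer than $2^{k+1}$ consecutive coordinates and takes values in $[0,\var_{\lfloor2^{k-1}\rfloor}]$. Shift it so that these coordinates start at $0$, and extend it by $0$ on inadmissible words. The sum $\phi$ of these functions for $0\le k\le K$ is cohomologous to $B_K$ up to a constant, and $\sum v_n\le8V_N$. Since $\gap(A_0)\ge\gap(\phi)-2V_N/N$, Proposition \ref{prop-main} concludes.
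\end{proof}

\begin{proof}[Proof of Corollary C]
Along a subsequence, $e^{C(1+V_N)}=o(\log N)$. So $\gap(A_0)>0$ by Theorem B. Equilibrium states exist on a subshift, and here they all have positive entropy.

For a bad measure, $x(\xi)$ is almost surely an endpoint of $D(\xi)$. The past thus leaves at most two possibilities for the whole future, and the entropy is zero. Hence every ergodic equilibrium state is good, and is therefore a relative equilibrium state. By Theorem A there is only one.
\end{proof}

\section{Proof of Theorem D}\label{sec-D}
\subsection{Two relative equilibrium states}

This is a variant of Hofbauer's example \cite{Hof77}. Periodic points are dense, because every word has a loop. Let $K$ be the union of two periodic orbits of $f$ and put
$$A_0(x,y)=-t\big/\log\big(10/\operatorname{dist}(x,K)\big).$$
This function has the required modulus and variations. Call \emph{$K$-words} the subwords of itineraries of points of $K$. Let $n(x)$ be the length of the longest $K$-word with which the itinerary of $x$ begins. Since $f$ is Lipschitz near $K$, we have $A_0\le-\gamma t/n(x)$ for some $\gamma>0$.

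Cut an itinerary from left to right into maximal $K$-words. Long $K$-words have a unique continuation. So at a position where $j$ letters of the current word $w$ remain, $n=j$ provided that $j$ is large or $j=|w|$. Each complete word therefore contributes at most $-\gamma't\log(1+|w|)$, with $\gamma'>0$. There are boundedly many $K$-words of each length, so $\sum_w(1+|w|)^{-\gamma't}\le\frac12$ for large $t$. Then $\CP(A_0)=0$, and both periodic measures are equilibrium states. They are good, and part 1 is proved.

\subsection{A Lorenz map with prescribed cutting words}

Fix a large integer $r$. Put $G_0=01^{r-1}$, $P_1=01^r$, $G_1=10^r$, and for $n\ge1$
\begin{equation}\label{eq-rec}
P_{n+1}=G_nG_{n-1},\qquad G_{n+1}=P_nP_{n+1}.
\end{equation}

\begin{proposition}
There is a Lorenz map whose cutting words are
\begin{gather*}
0<01<\cdots<G_0<P_1<G_2<P_3<\cdots,\\
1<10<\cdots<G_1<P_2<G_3<P_4<\cdots.
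\end{gather*}
\end{proposition}

\begin{proof}
Define $a$, $b$, $W^\pm$, $W'$ and $W^*$ formally from these lists. From \eqref{eq-rec} one reads that $(W'')^*<W^*$ whenever $W'$ is not a root, and that a root can be reached from every vertex of the graph.

For $\alpha_0,\alpha_1\in[1.9,2]$ and $y\in[-1,1]$ put
$$\beta_0(y)=-\big((1-y)/\alpha_0\big)^{10/9},\qquad\beta_1(y)=\big((1+y)/\alpha_1\big)^{10/9},$$
and extend both maps to $\mathbb R$ with slope $\frac12$. They are strictly increasing, $\frac35$-Lipschitz, and preserve $[-\frac32,\frac32]$. Write $\beta_w$ for the composition along $w$. Let $y(W)$ be the limit of $\beta_w(0)$ as $Ww$ runs through the prefixes of $a$ or $b$. It is continuous in $(\alpha_0,\alpha_1)$.

We have $y(0)=\beta_1^{r+1}\beta_0(z)$ with $|z|\le\frac32$. If $\alpha_1=2$, then $\beta_1(1)=1$ and $y(0)<1$. If $\alpha_1=1.9$, the fixed point of $\beta_1$ exceeds $1$, so $y(0)>1$ for large $r$. The situation for $y(1)$ is symmetric. The Poincar\'e--Miranda theorem gives $\alpha_0,\alpha_1\in(1.9,2)$ with $y(0)=1$ and $y(1)=-1$. Then $\beta_W(y(W))=0$ for all $W$. Define
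$$f(x)=\begin{cases}1-\alpha_0|x|^{9/10},&x<0,\\ \alpha_1x^{9/10}-1,&x>0,\end{cases}\qquad g(x,y)=\tfrac14|x|y-\tfrac12\operatorname{sign}x.$$
Note that $f'\ge1.71$.

Put $\ell(W)=y(W)$ on side $0$ and $\ell(W)=-y(W)$ on side $1$. As $y(W^-)=\beta_{W'}(y(W))$,
$$\ell(W^-)=\theta_W\big(\ell(W)+\ell(W')\big),\qquad0<\theta_W\le(3/5)^{|W'|}.$$
Roots have $\ell=1$, and $2(3/5)^2<1$. So $\inf\ell$ cannot be negative. A zero of $\ell$ would propagate along all edges and reach a root. Hence $\ell>0$.

It follows that $z(U):=|\beta_U(0)|$ decreases along each side, and that $\ell(U)>z(U^*)$. If $W'$ is not a root, put $d(W)=\ell(W)-\ell(W'')$. Since $\beta_{W'}(y(W''))=\beta_{(W')^-}(0)$, we have $\ell(W^-)-z((W')^-)\le\frac35\max(d(W),0)$. Applying this to $W^+$,
$$d(W)\le\ell(W)-z((W'')^*)\le\ell(W)-z((W^*)^-)\le\tfrac35\max(d(W^+),0).$$
As $d$ is bounded, $d\le0$.

We now check, by induction on the length, that the listed words are the consecutive cutting words of $f$ and that $I(W)$ has endpoints $c$ and $y(W)$. We have $I(W^-)\subset[W']$. This is trivial if $W'$ is a root, and otherwise $d(W)\le0$ places $y(W)$ in the closure of $D(W')$. The image of $I(W^-)$ under $f^{|W'|}$ has endpoints $y(W')$ and $y(W)$, which lie on opposite sides of $c$. This completes the induction. Finally, the postcritical points $y(W)$ are nonzero and tend to $c$. So the orbits of $\pm1$ are infinite and avoid $c$.
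\end{proof}

From now on we use this map, and constants may depend on it. We give $G_n$ and $P_n$ the \emph{index} $n$, and the other cutting words the index $0$. For $n\ge1$ the edges are
$$\text{jumps: }G_n\to G_{n-1},\ P_n\to P_{n+1};\qquad\text{stays: }G_n\to P_{n+1},\ P_n\to G_{n+1}.$$
The linear recurrence associated with \eqref{eq-rec} has characteristic polynomial $x^3-(x+1)^2$. It has a real root $\zeta\approx2.148$ and two complex roots of modulus $\zeta^{-1/2}$. Words of index $n$ have length comparable to $\zeta^n$.

\begin{lemma}\label{lem-deep}
There is $C_0$ such that, if $w$ is a subword of $a$ or $b$ with $|w|\ge C_0\zeta^n$, then $D(w)$ contains no $I(U)$ with $U$ of index at most $n$. Moreover $|D(w)|\to0$ as $|w|\to\infty$ among these subwords.
\end{lemma}

\begin{proof}
Write a long prefix $t$ of $a$ or $b$ as $Xv$, with $X$ its longest cutting prefix. If $|v|\le|(X'')^*|$, then $X''v$ is again a prefix of $a$ or $b$. Otherwise $v$ is such a prefix, of length comparable to $|t|$. In both cases $t$ has a proper suffix of comparable length which is a prefix of $a$ or $b$. Start from a prefix ending with $w$ and repeat. We find a suffix $t$ of $w$, of length comparable to $|w|$, which is a prefix of $a$ or $b$.

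We have $D(w)\subset D(t)$. Also $|D(t)|\le|D(X)|\to0$, where $X$ is now the first cutting word beginning with $t$. Suppose $I(U)\subset D(t)$. The endpoints of $D(t)$ are postcritical, hence different from $c$, so $t$ is a cutting word. Then $U^*\ge t^*$ or $U^*\ge(t')^*$, which is impossible for large $C_0$.
\end{proof}

\subsection{Potentials which count the stays}

Let $\nu_n$ be the periodic measure of the closed path $G_n\to P_{n+1}\to G_{n+2}\to G_{n+1}\to G_n$. By \emph{the path of $\xi$} we mean that of $x(\xi)$ in Lemma \ref{lem-pieces}, up to time $N\ge2$.

\begin{proposition}\label{prop-psi}
There are an integer $k_1$, integers $L_k$ comparable to $\zeta^k$, and potentials $\psi_k$ $(k\ge1)$ with the following properties. Let $\pi_k(\xi)$ be $0$ if $\xi_{-2L_k}\cdots\xi_{2L_k}$ is a subword of $a$ or $b$, and $1$ otherwise.
\begin{enumerate}
\item $\psi_k$ depends on the coordinates $|i|\le2L_k$, and $\|\psi_k\|_\infty=O(\zeta^{-k})$.
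\item If the path is at a vertex of index less than $k+k_1$ at time $j\ge L_k$, then $\pi_k(\sigma^i\xi)=1$ for $|i-j|\le L_k$.
\item Uniformly in $k$, $N$ and $\xi$,
$$S_N\psi_k\ge\tfrac17\,\#\{\text{stays from an index}\ge k+k_1\}+\zeta^{-k}S_N\pi_k-O(\log N).$$
\item $\int\psi_k\,d\nu_n\to0$ and $\int\pi_k\,d\nu_n\to0$ as $n\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $W=P_{k+1}=G_k^+$, and let $\chi$ be the indicator of its cylinder. If a nonempty proper suffix $t$ of $W$ is also a prefix, then $D(t)\supset D(W)$, so $t$ is a cutting word. Hence occurrences of $W$ start at least $|W'|$ apart.

\emph{Counting along cutting words.} Let $X$ be $G_n$ or $P_n$, with $n\ge k+2$. Count the occurrences of $W$ which start inside $X$, in each of the sequences $Xa$ and $Xb$. Call the result $u(X)$ when $X$ is followed by the sequence of the other side, and $\bar u(X)$ otherwise. The two sequences are the one-sided itineraries of one preimage of $c$. The endpoint of $[W]$ other than $c$ is the preimage of $c$ along $G_k$. So the two counts differ only if $X$ ends with $G_k$. The extra occurrence then appears when $G_k$ is followed by the sequence of the side opposite to its own.

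The words of even index $n\geq 2$ end with the letter $1$, and those of odd index with $0$. By \eqref{eq-rec}, $X$ ends with $G_k$ exactly when $n\equiv k\pmod2$. Put $e_n=1$ in this case and $e_n=0$ otherwise. We obtain $\bar u(G_n)=u(G_n)-e_n$ and $\bar u(P_n)=u(P_n)+e_n$. Since $u(X)=u(X^-)+\bar u(X')$ as soon as $|X'|\ge|W|$, we have for $n\ge k+3$
$$u(G_n)=u(P_{n-1})+u(P_n)+e_n,\qquad u(P_{n+1})=u(G_n)+u(G_{n-1})-e_{n-1}.$$
A particular solution is $u(G_n)=e_n-\frac13$, $u(P_n)=\frac13-e_n$. The lengths solve the homogeneous system, and the initial values of $u$ are bounded independently of $k$. So there is $t_k=O(\zeta^{-k})$ such that
\begin{equation}\label{eq-u}
u(X)-t_k|X|=\tfrac16\tau(X)\pm\tfrac12+O(\zeta^{-(n-k)/2}).
\end{equation}
Here $\tau(G_n)=1$, $\tau(P_n)=-1$, and the sign is $+$ on the side of $G_k$ and $-$ on the other side. In particular the sum of $\chi-t_k$ along any cutting word, with any continuation, is $O(1)$.

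\emph{Counting along a path.} Call a piece \emph{high} if its index is at least $k+k_1$, and \emph{low} otherwise. Let $U_i,\dots,U_j$ be a maximal string of high pieces, with indices $n_l$. Let $s_l$ be the number of stays between $U_l$ and $U_{l+1}$, and $s=\sum_{i\le l<j}s_l$. The list of edges shows that
$$\tau(U_l)=n_l-n_{l+1}+s_l.$$
Along $U_l$, for $l<j$, the sum of $\chi-t_k$ is given by \eqref{eq-u}. The signs $\pm\frac12$ alternate. The string splits into at most $1+s$ parts on which $n_l$ is strictly monotone. We fix $k_1$ so large that the errors in \eqref{eq-u} add up to at most $\frac1{100}$ on each part. The string then contributes at least
$$\tfrac16(n_i-n_j)+\tfrac17s-O(1).$$
The piece $U_i$ contains at most $n_i-k-k_1$ of the stays counted in item 3. Also $n_j=k+k_1$, unless $U_j$ is the last piece, in which case $n_j=O(\log N)$. Low pieces contribute at least $-O(\zeta^{-k})$ per letter. The remainder in Lemma \ref{lem-pieces} has $O(\log N)$ factors. Altogether,
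\begin{multline}\label{eq-strings}
S_N(\chi-t_k)\ge\tfrac17\,\#\{\text{stays from an index}\ge k+k_1\}-O(\log N)\\
-O\big(\#\{\text{strings}\}+\zeta^{-k}\cdot\text{total length of the low pieces}\big).
\end{multline}

\emph{Conclusion.} Take $L_k=\lceil C_1\zeta^k\rceil$ with $C_1$ large. If the path is at $U$ at time $j\ge L_k$, then $I(U)\subset D(\xi_{j-L_k}\cdots\xi_{j-1})$. So Lemma \ref{lem-deep} gives item 2. Thus, after time $L_k$, we have $\pi_k=1$ throughout the low pieces and during a time of order $\zeta^k$ at the start of each string. The last term of \eqref{eq-strings} is therefore $O(1+\zeta^{-k}S_N\pi_k)$. For $C_2$ large, items 1 and 3 hold for
$$\psi_k:=\frac1{|W'|}\sum_{0\le j<|W'|}\chi\circ\sigma^j-t_k+C_2\zeta^{-k}\pi_k.$$
A period of $\nu_n$ consists of four cutting words. The sums of $\chi-t_k$ and of $\pi_k$ over it are bounded in $n$, which gives item 4.
\end{proof}

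\subsection{End of the proof}

Call an edge \emph{marked} if it is a stay or if it leaves a vertex of index at most $k_1$. Along consecutive unmarked edges the path has no choice, and the index is strictly monotone. So an admissible word of length $N$ is determined by the initial root, the list of marked edges and the last vertex of its path. There are $O(\log N)$ possible last vertices.

\medskip\noindent\emph{Part 2(a).} Put $A_0=-\pi_1-7\psi_1$. By Proposition \ref{prop-psi}, $\max_\mu\int A_0\,d\mu=0$ and $S_NA_0\le-\#\{\text{marked edges}\}+O(\log N)$. Write $|e|$ for the length of the label of an edge $e$. For $s>0$, the $N$-th partition sum of $tA_0-s$ is at most a polynomial in $N$ times
$$\sum_{j\ge0}\Big(\exp(-t)\sum_{e}\exp(-s|e|)\Big)^j.$$
For $s=\exp(-e^{t/2})$ the inner sum is $O(\log(1/s))=O(e^{t/2})$. So the series converges for large $t$, and $\CP(tA_0)\le s$.

\medskip\noindent\emph{Part 2(b).} Put
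$$\Psi:=\pi_1+7\sum_{k\ge1}\frac{\psi_k}k.$$
By item 1 of Proposition \ref{prop-psi}, $\var_n(\Psi)=O(1/(n\log n))$. Sum item 3 over $k\le C_3\log N$. For $C_3$ large, the other terms contribute $O(1)$ to $S_N\Psi$, and the path has no vertex of index above $C_3\log N$. Write $n(e)$ for the index of the source of $e$. We get, for some $\gamma>0$,
$$S_N\Psi\ge\gamma\sum_{e\text{ marked}}\log(n(e)+2)-O(\log^2N).$$
Fix $t$ with $\sum_e(n(e)+2)^{-\gamma t}\le\frac12$, the sum being over all edges of the graph. Counting as above gives $\CP(-t\Psi)\le0$, that is, $h_\mu\le t\int\Psi\,d\mu$ for every invariant $\mu$.

Let $A_0=-2t\Psi$. Then
$$h_\mu+\int A_0\,d\mu\le-t\int\Psi\,d\mu\le-h_\mu\le0.$$
The measures $\nu_n$ are good, and their free energies tend to $0$ by items 1 and 4. So both the pressure and the supremum over good measures are $0$.

Let $\mu$ be an ergodic measure with free energy $0$. Then $h_\mu=0$ and $\int\Psi\,d\mu=0$. Item 3 gives $\int\psi_k\,d\mu\ge\zeta^{-k}\int\pi_k\,d\mu$, so all the $\pi_k$ vanish almost everywhere. Hence every subword of a typical $\xi$ occurs in $a$ or $b$. By Lemma \ref{lem-deep}, $D(\xi)$ is a single point, and $\mu$ is bad. In particular no good measure attains the supremum. This completes the proof of Theorem D.

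\begin{thebibliography}{99}\small
\bibitem{Berbee} H. Berbee. Chains with infinite connections: uniqueness and Markov representation. \emph{Probab. Theory Related Fields} 76 (1987), 243--253.
\bibitem{Bowen} R. Bowen. Some systems with unique equilibrium states. \emph{Math. Systems Theory} 8 (1974), 193--202.
\bibitem{BO} M. Bronzi and J. G. Oler. Equilibrium measure for one-dimensional Lorenz-like expanding maps. arXiv:1703.03489.
\bibitem{Buzzi} J. Buzzi. Entropy of equilibrium measures of continuous piecewise monotonic maps. \emph{Stoch. Dyn.} 4 (2004).
\bibitem{BS} J. Buzzi and O. Sarig. Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps. \emph{Ergodic Theory Dynam. Systems} 23 (2003), 1383--1400.
\bibitem{CLR} L. Carapezza, M. L\'opez and D. Robertson. Unique equilibrium states for some intermediate beta transformations. arXiv:1810.05607.
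\bibitem{CC} V. Climenhaga and V. Cyr. Positive entropy equilibrium states. arXiv:1708.02272.
\bibitem{CT} V. Climenhaga and D. J. Thompson. Equilibrium states beyond specification and the Bowen property. \emph{J. London Math. Soc.} 87 (2013), 401--427.
\bibitem{DKU} M. Denker, G. Keller and M. Urba\'nski. On the uniqueness of equilibrium states for piecewise monotone mappings. \emph{Studia Math.} 97 (1990), 27--36.
\bibitem{GO} M. R. A. Gouveia and J. G. Oler. Phase transitions for one-dimensional Lorenz-like expanding maps. arXiv:2005.03558.
\bibitem{Hof77} F. Hofbauer. Examples for the nonuniqueness of the equilibrium state. \emph{Trans. Amer. Math. Soc.} 228 (1977), 223--241.
\bibitem{Hof80} F. Hofbauer. Maximal measures for simple piecewise monotonic transformations. \emph{Z. Wahrsch. Verw. Gebiete} 52 (1980), 289--300.
\bibitem{HR} F. Hofbauer and P. Raith. Density of periodic orbit measures for transformations on the interval with two monotonic pieces. \emph{Fund. Math.} 157 (1998), 221--234.
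\bibitem{JLS} Y. Jiang, Z. Li and Y. Sun. Typical periodic optimization and freezing phase transition: Dini potentials and beyond. arXiv:2610.31327.
\bibitem{KQ} T. Kucherenko and A. Quas. Asymptotic behavior of the pressure function for H\"older potentials. Preprint, 2023.
\bibitem{LP} R. Leplaideur and V. Pinheiro. Thermodynamic formalism for Lorenz maps. arXiv:1209.2008.
\bibitem{PYY} M. J. Pacifico, F. Yang and J. Yang. Equilibrium states for the classical Lorenz attractor and sectional-hyperbolic attractors in higher dimensions. arXiv:2209.10784.
\bibitem{Pavlov} R. Pavlov. On non-uniform specification and uniqueness of the equilibrium state in expansive systems. arXiv:1702.02870.
\bibitem{Williams} R. F. Williams. The structure of Lorenz attractors. \emph{Publ. Math. IH\'ES} 50 (1979), 73--99.
\end{thebibliography}

\end{document}
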